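\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\bdy}{{\partial\Omega}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Localized energy estimates outside nontrapping obstacles]
{Localized energy estimates for variable coefficient wave equations outside nontrapping obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

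\begin{abstract}
We study time dependent wave equations with Dirichlet conditions outside a bounded obstacle in $\R^n$, $n\ge3$. Metcalfe and Tataru proved global localized energy estimates for small long range perturbations of the d'Alembertian when the obstacle is star-shaped. We show that a smooth obstacle admits these estimates for all small Lipschitz long range perturbations if and only if it is nontrapping. The estimates also hold for nontrapping $C^1$ obstacles whose normal has modulus of continuity $o(1/\log\log(1/r))$, uniformly under small Lipschitz deformations of the boundary.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to determine the obstacles outside of which the localized energy estimates survive small, time dependent, long range perturbations of the wave operator. This is known for star-shaped obstacles. We show that the exact condition is the absence of trapped rays, and that very little regularity of the boundary is needed.

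We write $\nabla$ for the space-time gradient and set
\[
A_0=\R\times\{|x|\le2\},\qquad A_j=\R\times\{2^j\le|x|\le2^{j+1}\},\quad j\ge1.
\]
As in \cite{MT}, solutions and forcing terms are measured in the norms
\begin{gather*}
\|u\|_{LE_0}=\sup_{j\ge0}\Bigl(2^{-j/2}\|\nabla u\|_{L^2(A_j)}+2^{-3j/2}\|u\|_{L^2(A_j)}\Bigr),\\
\|f\|_{LE_0^*}=\sum_{j\ge0}2^{j/2}\|f\|_{L^2(A_j)}.
\end{gather*}
For $\Box=\p_t^2-\Delta$ in $\R\times\R^n$, $n\ge3$, one has
\[
\|u\|_{LE_0}\lesssim\|\nabla u(0)\|_{L^2}+\|\Box u\|_{LE_0^*}.
\]
Bounds of this type go back to Morawetz \cite{Mor}. They lead to long time existence results for nonlinear waves \cite{KSS, MS} and to global Strichartz estimates \cite{Burq03, MT, MT2}.

In exterior domains there are two lines of work. For smooth stationary problems, local energy decays outside nontrapping obstacles; see Morawetz, Ralston and Strauss \cite{MRS}, Melrose and Sj\"ostrand \cite{MelSj}, and Burq \cite{Burq02, Burq03}. Ralston \cite{Ral69} showed that trapped, transversally reflected rays prevent uniform decay. Some time periodic problems can be treated in a related way \cite{Kian}. These results do not carry over directly to general perturbations of the principal part, since treating such a perturbation as a forcing term costs a derivative. They also need a fairly regular boundary. For general domains, the propagation theorem of Burq, Dehman and Le Rousseau \cite{BDL}, which improves on \cite{Burq97}, requires a $C^2$ boundary and allows deformations which are small in $W^{2,\infty}$.

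The second line uses radial multipliers. These tolerate time dependent coefficients, but the boundary term has a sign only if the obstacle is star-shaped. In that case the estimates for small perturbations are due to Metcalfe and Sogge \cite{MS} and Metcalfe and Tataru \cite{MT}. When there is no obstacle, slowly varying nontrapping metrics were treated in \cite{MST}.

We now fix the setting. Let
\[
P=D_\alpha a^{\alpha\beta}(t,x)D_\beta+b^\alpha(t,x)D_\alpha+c(t,x),
\]
where $a$ is real and symmetric and Greek indices run from $0$ to $n$. With $M=\operatorname{diag}(-1,1,\dots,1)$, we assume that
\begin{equation}\label{coeff}
\sum_{j\ge0}\sup_{A_j}\Bigl(|a-M|+\la x\ra|\nabla a|+\la x\ra|b|+\la x\ra^2|c|\Bigr)\le\e.
\end{equation}
This is the hypothesis of \cite{MT} without the bounds on $\nabla^2a$ and $\nabla b$.

A $C^1$ obstacle is a set $\Omega=\{\varphi<0\}$, where $\varphi\in C^1(\R^n)$ equals $1$ near infinity and $\nabla\varphi\ne0$ on $\{\varphi=0\}$. We assume that the exterior $\E=\{\varphi>0\}$ is connected, that $0\in\Omega$, and that $\overline\Omega\subset B_R=\{|x|<R\}$ with $R\ge1$. Near $\bdy$ we put $\nu=\nabla\varphi/|\nabla\varphi|$. Our only further regularity assumption is
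\begin{equation}\label{mod}
\lim_{r\to0}\theta(r)\log\log\frac1r=0,\qquad
\theta(r)=\sup_{\substack{x,y\in\bdy\\|x-y|\le r}}|\nu(x)-\nu(y)|.
\end{equation}
It holds for all $C^{1,\alpha}$ and all $C^{1,\mathrm{Dini}}$ obstacles. We call $\Omega'=\{\varphi'<0\}$ \emph{$\e$-close} to $\Omega$ if $\|\varphi'-\varphi\|_{W^{1,\infty}}\le\e$. For small $\e$ such a set has Lipschitz boundary; it may be a polyhedron, for instance. In its exterior $\E'$ we consider the problem
\begin{equation}\label{maineq}
Pu=f,\qquad u|_{\bdy'}=0,\qquad u(0)=u_0,\qquad \p_tu(0)=u_1.
\end{equation}
Functions on $\E'$ are always extended by zero.

\begin{definition}
The operator $P$ satisfies the localized energy estimates outside $\Omega'$ if there is a constant $C$ such that, for all $(u_0,u_1)\in\dot H^1_0\times L^2$ and $f\in LE_0^*$, the solution of \eqref{maineq} obeys
\begin{equation}\label{le}
\|\nabla u\|_{L^\infty L^2}+\|u\|_{LE_0}+\|\p_\nu u\|_{L^2(\R\times\bdy')}
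\le C\bigl(\|\nabla u(0)\|_{L^2}+\|f\|_{LE_0^*}\bigr).
\end{equation}
\end{definition}

To define rays at a $C^1$ boundary we use the description of elastic impacts by measures, as in \cite{Sch}.

\begin{definition}
A ray is a Lipschitz curve $x:\R\to\overline\E$ such that $|\dot x|=1$ almost everywhere and $\ddot x=\nu(x)\kappa$, where $\kappa$ is a nonnegative Radon measure supported in $\{t:x(t)\in\bdy\}$. The obstacle is nontrapping if no ray is bounded.
\end{definition}

At a contact time, the unit vectors $\dot x(t\pm)$ differ by a multiple of $\nu$ and satisfy $\pm\dot x(t\pm)\cdot\nu\ge0$, so they are mirror images. For smooth obstacles, rays are the projections of the generalized bicharacteristics of \cite{MelSj}, and we recover the usual nontrapping condition. Star-shaped obstacles are nontrapping, since $\frac{d}{dt}(x\cdot\dot x)=1+(x\cdot\nu)\kappa\ge1$.

Our main result is the following.

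\begin{theorem}\label{main}
Let $n\ge3$, and let $\Omega$ be a nontrapping $C^1$ obstacle which satisfies \eqref{mod}. Then there are $\e,C>0$ such that \eqref{le} holds for every $P$ satisfying \eqref{coeff} and every $\Omega'$ which is $\e$-close to $\Omega$.
\end{theorem}

The nontrapping hypothesis cannot be weakened, even if the trapped rays glide or branch.

\begin{theorem}\label{converse}
Let $n\ge3$, let $\Omega$ be a $C^1$ obstacle with a bounded ray, and let $\e>0$.

(a) If $\Omega$ is smooth, then some smooth $P$ satisfying \eqref{coeff} fails the localized energy estimates outside $\Omega$.

(b) In general, there is no constant $C$ for which \eqref{le} holds for all smooth $P$ satisfying \eqref{coeff} and all smooth $\Omega'$ which are $\e$-close to $\Omega$.
\end{theorem}

\begin{corollary}
Let $n\ge3$. A smooth obstacle is nontrapping if and only if, for some $\e>0$, every $P$ satisfying \eqref{coeff} satisfies the localized energy estimates outside it.
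\end{corollary}

The frequency localized estimates of \cite[Theorem 3]{MT} are derived in \cite[\S2.3]{MT} from \eqref{le} and a boundaryless estimate, with no further use of the shape of $\Omega$. By \cite[Theorem 5]{MT}, these estimates and the local Strichartz estimates together imply the global ones. Hence we also obtain:

\begin{corollary}
Let $n\ge3$, and let $\Omega$ be smooth and nontrapping. Assume \eqref{coeff} and $\sum_j\sup_{A_j}\la x\ra^2(|\nabla^2a|+|\nabla b|)\le\e$, with $\e$ small. Then the conclusion of \cite[Theorem 3]{MT} holds. If $P$ satisfies the local Strichartz estimates of \cite[Definition 4]{MT} uniformly on unit time intervals, then it satisfies them globally in time.
\end{corollary}

The restriction $n\ge3$ is necessary. When $n=2$, let $h$ be harmonic in $\E$, with $h|_\bdy=0$ and $h\sim\log|x|$ at infinity. For a standard cutoff $\chi$, the function $u=\chi(t/L-2)\chi(|x|/L)h$ has zero data, $\|\Box u\|_{LE_0^*}\lesssim\log L$, and $\|u\|_{LE_0}\gtrsim L^{1/2}$.

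We do not know whether \eqref{mod} can be dropped. However, the compactness argument in Section \ref{sec.escape} shows that nontrapping is an open condition in the $C^1$ topology. So the $C^1$ obstacles for which the conclusion of Theorem \ref{main} holds form an open dense subset of the nontrapping ones.

The proof combines an escape function, as in \cite{MRS}, with a contradiction argument based on defect measures, as in \cite{Burq02, BDL}. It uses a transport equation whose form is familiar for more regular boundaries \cite{GL, BDL}. The main difficulty is that straightening a $C^1$ boundary destroys the regularity of the coefficients. We use instead the multipliers $\p_t^2X^{-1}u$, where $X$ is a constant timelike vector field transversal to the boundary. These vanish on the boundary, and no curvature appears in the resulting identity. Multipliers obtained by integrating along a vector field are also used for equations of mixed type; see \cite{LMP}.

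In Section 2 we reduce Theorem \ref{main} to a high frequency estimate, which is proved in Section 3. Section 4 contains the proof of Theorem \ref{converse}.

\section{The localized energy estimates}

We begin with some reductions. Finite energy solutions of \eqref{maineq} exist and are unique, by Galerkin's method and the energy inequality, which is justified by mollifying in $t$. The extension by zero solves
\begin{equation}\label{jump}
Pu=f-a(\nu,\nu)\,\p_\nu u\,d\sigma\qquad\text{in }\R^{1+n}.
\end{equation}
On a Lipschitz boundary this formula defines $\p_\nu u$. By time reversal, it is enough to prove \eqref{le} on $[0,T]$, uniformly for large $T$. Since $\|b^\alpha D_\alpha u+cu\|_{LE_0^*}\lesssim\e\|u\|_{LE_0}$, we may take $b=c=0$ and $u$ real.

By density, we may take $u_0,u_1,f$ to be test functions. We may also assume that $a$ and $\Omega'$ are smooth. Indeed, mollify $a$ and $\varphi'$, and subtract small constants from the latter. This gives smooth obstacles which contain $\Omega'$ and are $2\e$-close to $\Omega$. Locally their boundaries are uniformly Lipschitz graphs which converge uniformly to $\bdy'$. The corresponding solutions converge weakly to $u$, and the first two norms in \eqref{le} are lower semicontinuous. The uniform bound for the third norm, together with \eqref{jump}, shows that $Pu-f$ is a bounded functional on $L^2(\R\times\bdy')$ with the required norm.

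Thus $u$ is smooth up to the boundary and has bounded support for $0\le t\le T$. With all norms taken over $[0,T]$, we set
\begin{gather*}
\cN=\|\nabla u\|_{L^\infty L^2}+\|u\|_{LE_0},\qquad G=\|\p_\nu u\|_{L^2},\\
\cR=\|\nabla u(0)\|_{L^2}^2+\|f\|_{LE_0^*}^2+\|f\|_{LE_0^*}\cN+\e\cN^2.
\end{gather*}
It suffices to show that $\cN^2+G^2\lesssim\cR$. We also fix a smooth compactly supported vector field $\mathbf n$ with $\mathbf n\cdot\nu\ge1$ near $\bdy$.

\subsection{Morawetz estimates at large scales}
We use the multiplier of \cite{MS, MT}. Its boundary term no longer has a sign, but it is small when the scale is large.

\begin{lemma}
For $\rho\ge1$ and every interval $I\subset[0,T]$,
\begin{gather}
\|\nabla u\|^2_{L^\infty L^2}\lesssim\cR,\qquad
\|\p_\nu u\|^2_{L^2(I\times\bdy')}\lesssim(1+|I|)\cR,\label{energy}\\
\rho^{-1}\|\nabla u\|^2_{L^2(|x|<\rho)}+\rho^{-3}\|u\|^2_{L^2(|x|<\rho)}
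\lesssim\cR+\rho^{-1}G^2.\label{mor}
\end{gather}
\end{lemma}

\begin{proof}
The multipliers $\p_tu$ and $\mathbf n\cdot\nabla_xu$ give \eqref{energy}. For \eqref{mor}, let $r=|x|$ and $m=r/(r+\rho)$, and multiply $Pu$ by $m\p_ru+\frac{n-1}2\frac mru$. After integration by parts, $\Box$ contributes the integral of
\[
\frac{m'}2(u_t^2+u_r^2)+\Bigl(\frac mr-\frac{m'}2\Bigr)(|\nabla_xu|^2-u_r^2)
+\frac{n-1}4\,\frac{(n-3)r+(n-1)\rho}{r(r+\rho)^3}\,u^2.
\]
This is nonnegative, and its integral controls the left side of \eqref{mor}. The terms coming from $a-M$ are bounded by
\[
\iint\Bigl(|\nabla a|+\frac{|a-M|}{\la x\ra}\Bigr)|\nabla u|
\Bigl(|\nabla u|+\frac{|u|}{\la x\ra}\Bigr)\,dx\,dt\lesssim\e\cN^2.
\]
The forcing term and the terms at $t=0,T$ are $O(\cR)$, by \eqref{energy} and Hardy's inequality. What remains is
\[
\frac12\int_{[0,T]\times\bdy'}\frac{x\cdot\nu}{r+\rho}\,a(\nu,\nu)(\p_\nu u)^2\,d\sigma=O(\rho^{-1}G^2).\qedhere
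\]
\end{proof}

\subsection{Analysis in bounded regions}
To estimate $G$ we need two propositions. In both, $\Omega'$ is smooth and $\e$-close to $\Omega$, and $u$ is any compactly supported real function on $\R\times\overline{\E'}$ which is smooth and vanishes on the boundary. The first proposition concerns high frequencies. It is essential that its constant $C_0$ does not depend on $L$.

\begin{proposition}\label{high}
Let $\Omega$ be as in Theorem \ref{main}. There is a constant $C_0$ with the following property. For each $L\ge2R$ there are $\e,C_L>0$ such that, if $a$ is smooth, $\|a-M\|_{W^{1,\infty}}\le\e$, $b=c=0$, and $u$ is supported in $\{|t|,|x|\le L\}$, then
\[
\|\p_\nu u\|_{L^2}^2\le C_0\bigl(L\|Pu\|_{L^2(\R\times\E')}^2+L^{-1}\|\nabla u\|_{L^2}^2\bigr)+C_L\|u\|_{L^2}^2.
\]
\end{proposition}

We postpone the proof to Section 3. The second proposition removes the lower order term.

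\begin{proposition}\label{low}
For each $L\ge2R$ and $\delta>0$ there are $K\ge L$ and $\e>0$ such that
\begin{multline*}
\|u\|^2_{L^2(|x|<L)}\le\delta\iint_{|x|<K}\la x\ra^{-1/2}\bigl(|\nabla u|^2+\la x\ra^{-2}u^2\bigr)\,dx\,dt\\
+K\|\la D_t\ra^{-1}\Box u\|^2_{L^2H^{-1}(\E'\cap B_K)}.
\end{multline*}
\end{proposition}

\begin{proof}
By Plancherel's theorem it suffices to prove the corresponding bound at each time frequency $\tau$. Suppose that it fails for $K=k$, $\e=1/k$, a frequency $\tau_k$, and a function $v_k$ with $\|v_k\|_{L^2(B_L)}=1$. The first term on the right shows that $\tau_k$ is bounded and that $v_k$ is bounded in $H^1_{loc}$. In the limit we find $\tau\in\R$ and a nonzero $v\in H^1_{loc}(\R^n)$ which vanishes in $\Omega$ and satisfies
\[
(\Delta+\tau^2)v=0\ \text{ in }\E,\qquad
\int\la x\ra^{-1/2}(\tau^2+\la x\ra^{-2})|v|^2\,dx<\infty.
\]
If $\tau\ne0$, then $\int_{\rho<|x|<2\rho}|v|^2=o(\rho)$. By Rellich's uniqueness theorem $v$ vanishes near infinity, and hence in the connected set $\E$.

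If $\tau=0$, the mean value property gives $|v|\lesssim|x|^{5/4-n/2}\to0$. Hence $v=O(|x|^{2-n})$ and $\nabla v=O(|x|^{1-n})$, and integration by parts gives $\nabla v=0$. In both cases $v=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\chi\in C_c^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$. For the integers $j$ with $L\le jL/2\le T-L$, put $\chi_j=\chi(t/L-j/2)\chi(|x|/L)$. Then
\[
|P(\chi_ju)|\lesssim|f|+L^{-1}|\nabla u|+|u|.
\]
We apply Proposition \ref{high}, translated in time, to each $\chi_ju$ and sum. On $[0,L]$ and $[T-L,T]$ we use \eqref{energy}. This gives
\[
G^2\le CL^{-1}\|\nabla u\|^2_{L^2(|x|<L)}+C_L'\bigl(\|u\|^2_{L^2(|x|<L)}+\cR\bigr),
\]
with $C$ independent of $L$. By \eqref{mor}, the first term is $O(\cR+L^{-1}G^2)$. Fixing $L$ large, we obtain
\begin{equation}\label{Gu}
G^2\lesssim\|u\|^2_{L^2(|x|<L)}+\cR.
\end{equation}

Next we apply Proposition \ref{low} to $u$ multiplied by a time cutoff which is supported in $(0,T)$ and equals $1$ on $[1,T-1]$. By \eqref{energy} and Hardy's inequality, the cutoff produces errors of size $C_K\cR$. By \eqref{mor}, the weighted integral of $u$ is at most a constant times
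\[
\sum_{1\le\rho\le2K,\ \rho\text{ dyadic}}\rho^{1/2}(\cR+\rho^{-1}G^2)\lesssim K^{1/2}\cR+G^2.
\]
Since $\Box u=f-D_\alpha(a-M)^{\alpha\beta}D_\beta u$, the last term in Proposition \ref{low} is at most $C_K\cR$. Therefore
\[
\|u\|^2_{L^2(|x|<L)}\le C\delta G^2+C_K\cR,
\]
with $C$ independent of $\delta$ and $K$. For small $\delta$, \eqref{Gu} now yields $G^2\lesssim\cR$. Then \eqref{energy} and \eqref{mor} yield $\cN^2\lesssim\cR$. Finally, we decrease $\e$ to absorb the term $\e\cN^2$. \qed

\section{The high frequency estimate}

Here we prove Proposition \ref{high}. For $x\in\bdy$ and $\eta\perp\nu(x)$, set
\begin{equation}\label{defD}
\omega_\pm=\eta\pm\sqrt{1-|\eta|^2}\,\nu(x),\qquad
\D q(x,\eta)=\frac{q(x,\omega_+)-q(x,\omega_-)}{2\sqrt{1-|\eta|^2}}.
\end{equation}
If $q$ is smooth on $\R^n\times S^{n-1}$, then $\D q$ extends continuously from $|\eta|<1$ to $|\eta|\le1$. Indeed, once $q$ is extended to $|\omega|\le1$, it is the average of $\nu\cdot\nabla_\omega q$ over the segment $[\omega_-,\omega_+]$.

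The first ingredient is an escape function.

\begin{proposition}\label{escape}
If $\Omega$ is a nontrapping $C^1$ obstacle, then there is a bounded $q\in C^\infty(\R^n\times S^{n-1})$ such that $\omega\cdot\nabla_xq\ge0$ for $x\in\overline\E$, and $\D q\ge1$ for $|\eta|\le1$.
\end{proposition}

The second is a law of reflection. Let $\e_k\to0$, let $\Omega_k$ be smooth and $\e_k$-close to $\Omega$, and let $P_k=D_\alpha a_k^{\alpha\beta}D_\beta$ with $a_k$ smooth and $\|a_k-M\|_{W^{1,\infty}}\le\e_k$. Let $u_k$ be real and smooth on $\R\times\overline{\E_k}$, zero on the boundary, and supported in $\{|t|,|x|\le L\}$. Write $f_k=P_ku_k$ in $\R\times\E_k$ and $g_k=\p_\nu u_k$, and assume that
\begin{equation}\label{seq}
\|\nabla u_k\|_{L^2}+\|f_k\|_{L^2}+\|g_k\|_{L^2}\lesssim1,\qquad\|u_k\|_{L^2}\to0.
\end{equation}

\begin{proposition}\label{reflect}
Assume \eqref{mod} and \eqref{seq}. After passing to a subsequence, there are finite measures $\mu\ge0$ and $\lambda$ on $(\overline\E\cap\overline{B_L})\times S^{n-1}$, with
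\[
\|\lambda\|\le\limsup\|f_k\|_{L^2}\|\nabla u_k\|_{L^2},
\]
for which the following holds. Every $x_0\in\R^n$ has a neighborhood $B$ such that, along a further subsequence, there is a measure $\gamma\ge0$ on
$\{(x,\eta):x\in B\cap\bdy,\ \eta\perp\nu(x),\ |\eta|\le1\}$ with
\begin{equation}\label{marginal}
\int\phi\,d\gamma=\lim\int\phi\,g_k^2\,d\sigma,\qquad\phi\in C_c(B),
\end{equation}
and
\begin{equation}\label{transport}
\int\omega\cdot\nabla_xq\,d\mu+\int q\,d\lambda+\frac12\int\D q\,d\gamma=0,
\qquad q\in C_c^\infty(B\times S^{n-1}).
\end{equation}
\end{proposition}

Before proving these statements, we show how they are used.

\begin{proof}[Proof of Proposition \ref{high}]
Let $q$ be the escape function, and put $C_0=2\|q\|_{L^\infty}$. If the claim fails for some $L$, then there is a sequence as above with
\[
C_0\bigl(L\|f_k\|_{L^2}^2+L^{-1}\|\nabla u_k\|_{L^2}^2\bigr)+k\|u_k\|_{L^2}^2<\|g_k\|_{L^2}^2=1.
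\]
Thus \eqref{seq} holds and $\|\lambda\|\le1/(2C_0)$. Take a finite partition of unity $\chi_j$ near $\overline{B_L}$, subordinate to the neighborhoods $B$. Applying \eqref{transport} to $\chi_jq$ and summing, we reach the contradiction
\[
\frac12\le\frac12\sum_j\int\chi_j\D q\,d\gamma_j
=-\int\omega\cdot\nabla_xq\,d\mu-\int q\,d\lambda\le\frac14.\qedhere
\]
\end{proof}

\subsection{The escape function}\label{sec.escape}
As in the construction of Lyapunov functions in dynamical systems, we maximize over approximate orbits.

\begin{proof}[Proof of Proposition \ref{escape}]
A $\delta$-chain is a finite, unit speed polygonal path in $\{\varphi>-\delta\}$, with sides of length zero allowed, whose direction changes at each vertex $x$ from $\omega$ to some $\omega'\neq\omega$ with
\[
|\varphi(x)|<\delta,\qquad\Bigl|\frac{\omega'-\omega}{|\omega'-\omega|}-\nu(x)\Bigr|<\delta.
\]
Its weight is the sum of $|\omega'-\omega|$ over the vertices. The quantity $\mathbf n(x)\cdot\omega$ is bounded and changes at a bounded rate along the sides. For small $\delta$ it increases by at least $\frac12|\omega'-\omega|$ at each vertex. So the weight gained during a time interval $I$ is $O(1+|I|)$.

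We claim that for some small $\delta$ the weights of all $\delta$-chains are bounded. Otherwise there are $\frac1k$-chains $x_k$ whose weights tend to infinity. Between the first and last vertices they lie in $B_R$, and the duration of this part tends to infinity. We center it at $t=0$. The measures $\kappa_k=\sum|\omega'-\omega|\delta_{t}$, summed over the vertex times, are locally bounded. Along a subsequence, $x_k\to x$ locally uniformly, $\kappa_k\to\kappa$ vaguely, and, by Helly's theorem, $\dot x_k\to\dot x$ almost everywhere. Since $\nu$ is continuous, $x$ is a bounded ray. This proves the claim.

Fix such a $\delta$. Let $q_0(x,\omega)$ be the supremum of the weights of the $\delta$-chains which end at $x$ with direction $\omega$, and let $q_0=0$ where $\varphi\le-\delta$. The group of rigid motions acts transitively on $\R^n\times S^{n-1}$. A given chain remains a chain, of the same weight, under small motions. Hence $q_0$ is bounded and lower semicontinuous. Define
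\[
q(x,\omega)=\int q_0\bigl(\mathsf g(x,\omega)\bigr)\chi(\mathsf g)\,d\mathsf g,
\]
where $\chi\,d\mathsf g$ is a smooth probability measure on the group, supported close to the identity. By transitivity, $q$ is smooth.

Each $\mathsf g$ in the support of $\chi$ maps segments in $\overline\E$ to admissible sides, and reflections at $\bdy$ to admissible vertices. These can be appended to any chain which ends at their starting point and direction. So $q$ is nondecreasing along segments in $\overline\E$, and $q(x,\omega_+)-q(x,\omega_-)\ge|\omega_+-\omega_-|$.
\end{proof}

\subsection{The law of reflection}
We recall the facts about H-measures that we need \cite{Tar, Ger}. If $U_k\rightharpoonup0$ in $L^2_{loc}(\R^d;\R^l)$, then along a subsequence there is a nonnegative Hermitian matrix of measures $\mathfrak m$ on $\R^d\times S^{d-1}$ such that
\[
\int\widehat{\phi_1U_k^i}\;\overline{\widehat{\phi_2U_k^j}}\;\psi(\zeta/|\zeta|)\,d\zeta
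\to\int\phi_1\phi_2\psi\,d\mathfrak m^{ij}
\]
for all real $\phi_1,\phi_2\in C_c(\R^d)$ and $\psi\in C(S^{d-1})$. We call the vectors in the range of $d\mathfrak m/d\operatorname{tr}\mathfrak m$ polarizations, and write them in sans serif. The localization principle states that, if $A_i^\alpha$ are \emph{continuous} and $\p_\alpha(A_i^\alpha U_k^i)\to0$ in $H^{-1}_{loc}$, then $\zeta_\alpha A_i^\alpha\mathsf U^i=0$ almost everywhere. Similarly, $A_iU_k^i\to0$ in $L^2_{loc}$ implies $A_i\mathsf U^i=0$. Coefficients which converge uniformly with $k$ can be replaced by their limits.

\begin{proof}[Proof of Proposition \ref{reflect}]
We write $\zeta=(\tau,\xi)$ and $p(\zeta)=|\xi|^2-\tau^2$.

\emph{Step 1: the measures.} We have $\nabla u_k\rightharpoonup0$. Testing away from $\bdy$ gives $f_k\rightharpoonup0$, and then \eqref{jump} gives $g_k\,d\sigma\to0$ in distributions. The right side of \eqref{jump} is bounded in $H^{-3/4}$, so it tends to zero in $H^{-1}$.

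Consider the H-measure of $(f_k,\nabla u_k)$. By the localization principle, the polarization $(\mathsf u_0,\mathsf u_x)$ of $\nabla u_k$ is a multiple of $\zeta$ and vanishes unless $p(\zeta)=0$. Thus
\begin{equation}\label{pol}
\mathsf u_x=-\omega\,\mathsf u_0,\qquad\omega=-\xi/\tau\in S^{n-1}.
\end{equation}
Let $\mu$ be the image under $(t,x,\zeta)\mapsto(x,\omega)$ of the H-measure of $\p_tu_k$. Let $\lambda$ be the image of the real part of the mixed entry of $f_k$ and $\p_tu_k$. The bound on $\|\lambda\|$ is the Cauchy--Schwarz inequality.

Let $x_0\in\bdy$, and choose Euclidean coordinates with $x_0=0$ and $\nu(x_0)=e_n$. In a small ball $B\subset B_{1/2}$ we have $\E_k=\{x_n>\psi_k(x')\}$. We extend the $\psi_k$ to smooth functions on $\R^{n-1}$ which converge in $C^1$ and satisfy $|\psi_k|<1$ and $|\nabla\psi_k|\le\frac1{10}$. Let $\Sigma_k\subset\R^{1+n}$ be the hypersurface $x_n=\psi_k(x')$.

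Take the H-measure of $g_k$ over $B$ in the coordinates $(t,x')$, and multiply it by the area element of $\bdy$. A covector on $\R\times\bdy$ can be written as $(\tau,\xi_T)$ with $\xi_T\perp\nu$. Let $\gamma$ be the image of this measure under the map to $(x,\eta)$, where $\eta=-\xi_T/\tau$. Then \eqref{marginal} holds. For now $|\eta|$ may exceed $1$, and we write $\eta=\infty$ when $\tau=0$.

If $x_0\notin\bdy$, we take $B$ away from $\bdy$ and let $\Sigma_k$ be a hyperplane below $B$. The argument which follows then applies with $\gamma=0$.

\emph{Step 2: the multiplier.} Fix a real $\phi\in C_c^\infty(B)$ and a vector field
\begin{equation}\label{X}
X=z\p_t+v\cdot\nabla_x,\qquad z\in\R,\quad|z|>1,\quad|v|=1,\quad|v-e_n|<\tfrac15.
\end{equation}
We suppress the index $k$. On $\Sigma$ we have $v\cdot\nu\ge\frac12$, so each line in the direction $X$ crosses $\Sigma$ once, from below. Let $U=\phi u$, and let $F=PU$ above $\Sigma$ and $F=0$ below. Then
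\begin{equation}\label{F}
F=\phi f-2\nabla_x\phi\cdot\nabla_xu+o_{L^2}(1).
\end{equation}
For $y\in\R^{1+n}$ we put
\[
w(y)=\int_{-\infty}^0U(y+sX)\,ds,\qquad
W(y)=\I U(y):=\int_{-\infty}^\infty U(y+sX)\,ds.
\]
The function $w$ vanishes below $\Sigma$, is smooth up to $\Sigma$ from above, and equals $W$ for $x_n>1$. Its support in $S=\{x_n<2\}$ is bounded. Both $w$ and $Xw=U$ vanish on $\Sigma$. Hence the traces from above satisfy
\begin{equation}\label{traces}
\nabla w=0,\qquad\nabla^2w=\frac{\phi g}{v\cdot\nu}\,\nu\otimes\nu,\qquad\nabla w_t=0
\qquad\text{on }\Sigma.
\end{equation}
The last equality holds because $\nu$ has no time component. In particular $w\in H^2_{loc}(\R^{1+n})$.

We claim that $\nabla^2w$ is bounded in $L^2(S)$, uniformly in $k$. Above $\Sigma$, the function $H=a^{\alpha\beta}\p_\alpha\p_\beta w$ solves
\begin{equation}\label{H}
XH=-F+O(\e_k|\nabla^2w|),\qquad H|_\Sigma=a(\nu,\nu)\frac{\phi g}{v\cdot\nu}.
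\end{equation}
Integration along $X$ gives $\|\Box w\|_{L^2(S)}\lesssim1+\e_k\|\nabla^2w\|_{L^2(S)}$. Also $\|w\|_{H^1(S)}+\|Xw\|_{H^1}\lesssim1$. Since $X$ is timelike, $p$ is positive definite on $\{X\cdot\zeta=0\}$, and so
\[
|\zeta|^2\lesssim|p(\zeta)|+|\zeta|\,|X\cdot\zeta|.
\]
We apply this to $\chi(x_n)w$, where $\chi=1$ for $x_n<\frac32$ and $\chi=0$ for $x_n>2$. As $w$ is constant along $X$ for $x_n>1$, we get
\[
\|\nabla^2w\|_{L^2(S)}\lesssim\|\nabla^2(\chi w)\|_{L^2}\lesssim1+\e_k\|\nabla^2w\|_{L^2(S)},
\]
which proves the claim. It follows that $V_{\alpha\beta}=(\p_\alpha\p_\beta W)|_\Sigma$ is bounded in $L^2(\Sigma)$. Since $w,W\to0$ in $L^2_{loc}$, both $\nabla^2w$ and $V$ tend weakly to zero. Integrating \eqref{H} up to $x_n=2$, and using $XW=0$, we also find that
\begin{equation}\label{traceV}
M^{\alpha\beta}V_{\alpha\beta}=\frac{\phi g}{v\cdot\nu}-\I F+o_{L^2(\Sigma)}(1).
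\end{equation}

Now we multiply $F$ by $w_{tt}$ and integrate over the part of $S$ above $\Sigma$. By \eqref{traces}, no boundary terms arise on $\Sigma$. Using $U=Xw$, we obtain
\begin{equation}\label{identity}
\begin{split}
\int Fw_{tt}&=\int a^{\alpha\beta}\p_\beta U\,\p_\alpha w_{tt}
=-\frac12\int X\bigl(a^{\alpha\beta}\p_\alpha w_t\,\p_\beta w_t\bigr)+O(\e_k)\\
&=-\frac12\int_\Sigma(v\cdot\nu)M^{\alpha\beta}V_{\alpha0}V_{\beta0}\,d\sigma+O(\e_k).
\end{split}
\end{equation}
In the last step, the flux through $\{x_n=2\}$, where $w=W$, was transported back to $\Sigma$ along $X$.

\emph{Step 3: passing to the limit.} By Fubini's theorem, for almost every $X$ the H-measure of $(f_k,\nabla u_k)$ gives no mass to $\{X\cdot\zeta=0\}$. Assume for the moment that $X$ has this property. Since $X\I F=0$, the H-measure of $\I F$ is carried by $\{X\cdot\zeta=0\}$. By \eqref{F},
\[
\int_\Sigma(v\cdot\nu)|\I F|^2\,d\sigma=\int F\,\I F\to0.
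\]
So $\I F$ may be dropped from \eqref{traceV}.

On the left side of \eqref{identity}, the equation $Xw_{tt}=\p_t(\phi u_t)$ shows that the polarization $\mathsf w$ of $w_{tt}$ satisfies $(X\cdot\zeta)\mathsf w=\tau\phi\,\mathsf u_0$. The set $\{X\cdot\zeta=0\}$ does not contribute. By \eqref{pol} and \eqref{F},
\begin{equation}\label{left}
\int Fw_{tt}\to\int\omega\cdot\nabla_xq\,d\mu+\int q\,d\lambda,
\qquad q=\frac{\phi^2}{z-v\cdot\omega}.
\end{equation}

On the right side, we take the H-measure of $(V,\phi g)$ in the coordinates $(t,x')$. Let $T_0,\dots,T_{n-1}$ be the coordinate tangent vectors of $\Sigma$; they converge uniformly. Then $T_i^\alpha V_{\alpha\beta}=\p_i(\p_\beta W|_\Sigma)$ is a gradient. So, for each $\beta$, the tangential part of the covector $(\mathsf V_{\alpha\beta})_\alpha$ is a multiple of $(\tau,\xi_T)$. Moreover $X^\alpha\mathsf V_{\alpha\beta}=0$ and $\mathsf V$ is symmetric. Hence $\mathsf V$ is a multiple of $\zeta^X\otimes\zeta^X$, where
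\[
\zeta^X=\Bigl(\tau,\ \xi_T-\frac{z\tau+v\cdot\xi_T}{v\cdot\nu}\,\nu\Bigr)
\]
is the extension of $(\tau,\xi_T)$ which annihilates $X$. Note that $p(\zeta^X)>0$. The multiple is determined by \eqref{traceV}:
\[
\mathsf V=\frac{\phi\,\mathsf g}{(v\cdot\nu)\,p(\zeta^X)}\,\zeta^X\otimes\zeta^X.
\]
So the last integral in \eqref{identity} converges to the integral against $\gamma$ of
\begin{equation}\label{right}
\frac{\phi^2\tau^2}{(v\cdot\nu)\,p(\zeta^X)}
=\frac{\phi^2\,v\cdot\nu}{(z-v\cdot\omega_+)(z-v\cdot\omega_-)}=\D q.
\end{equation}
Here \eqref{defD} is used with complex $\omega_\pm$ when $|\eta|>1$. At $\eta=\infty$ we adopt the convention $\D[\Phi(v\cdot\omega)]=(v\cdot\nu)\lim_{s\to\infty}\Phi(s)/s$.

We have proved \eqref{transport} for the function $q$ in \eqref{left} and almost every $X$. The left side of \eqref{right} is smooth in $(z,v)$, uniformly on the sphere $\tau^2+|\xi_T|^2=1$. Hence the identity holds for all $X$ as in \eqref{X}, and it can be differentiated in $z$. Thus \eqref{transport} holds for
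\begin{equation}\label{class}
q=\phi^2\,\Phi(v\cdot\omega)
\end{equation}
whenever $\Phi(s)=(z-s)^{-j}$ with $|z|>1$ and $j\ge1$. It also holds for $\Phi(s)=s$, by \eqref{pol}, \eqref{F} and Rellich's identity
\[
\int F\,v\cdot\nabla_xU=\frac12\int_\Sigma(v\cdot\nu)\phi^2g^2\,d\sigma+O(\e_k).
\]

\emph{Step 4: $\gamma$ vanishes on $\{1<|\eta|\le\infty\}$.} This is the only place where \eqref{mod} is used. Let $r$ be small and $\theta=\theta(r)$. Suppose that $\phi$ is supported within distance $r$ of a point $x_*\in B\cap\bdy$, and take $v=\nu(x_*)$. For $1<|\eta|<\infty$, write $s=s_1+is_2=v\cdot\omega_+$. On the support of $\phi$,
\[
|s_1|=|(v-\nu)\cdot\eta|\le\theta|\eta|,\qquad s_2=(v\cdot\nu)\sqrt{|\eta|^2-1}.
\]
If $\Phi(s)=sA(s)$ with $A$ real on the real axis, then
\begin{equation}\label{DA}
\D[\Phi(v\cdot\omega)]=(v\cdot\nu)\Bigl(\Re A(s)+\frac{s_1}{s_2}\Im A(s)\Bigr).
\end{equation}
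Let $E(s)=(1-s^2/4)^{-1}$. Then $1/E=1+(s_2^2-s_1^2)/4-is_1s_2/2$ has real part comparable to $|\eta|^2$. Therefore
\begin{equation}\label{arg}
|E|\lesssim1,\qquad|\arg E|\lesssim\theta,\qquad\Bigl|\frac{s_1}{s_2}\arg E\Bigr|\lesssim\theta^2.
\end{equation}
By partial fractions, $\Phi=sE^j$ is allowed in \eqref{class} for every $j\ge0$. By \eqref{DA} and \eqref{arg}, the corresponding integrands in \eqref{transport} are $O(C^j)$. Summing the exponential series, we see that
\[
\Phi(s)=se^{-Z},\qquad Z=\Lambda E(s)^N,
\]
is allowed as well. We take $\Lambda=(\log r)^2$. By \eqref{mod}, we can choose integers $N=N(r)\le\Lambda$ such that
\[
N\theta\to0,\qquad N/\log\Lambda\to\infty\qquad\text{as }r\to0.
\]

This function has three properties.

First, on $[-1,1]$ we have $E\ge1$. So $|\Phi|+|\Phi'|\lesssim\Lambda^2e^{-\Lambda}$ there, and this is $O(r^j)$ for every $j$.

Second, for $|\eta|>1$ and small $r$ we have $|\arg Z|\le\pi/4$, and hence
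\[
|e^{-Z}|\le1,\qquad|\Im e^{-Z}|\le e^{-\Re Z}|\Im Z|\lesssim N|\arg E|.
\]
Thus \eqref{DA} equals $(v\cdot\nu)\Re e^{-Z}+O(N\theta^2)$, and it is uniformly bounded.

Third, for fixed $|\eta|>1$, the quantity $|E|$ stays below a constant less than $1$ as $r\to0$. So $Z\to0$, and \eqref{DA} tends to $1$. At $\eta=\infty$ the value is $v\cdot\nu$, which also tends to $1$.

Given a real $\chi\in C_c^\infty(B)$, write $\chi^2=\sum\phi_i^2$ on $\bdy$, using $O(r^{-n})$ functions $\phi_i$ as above with $|\nabla\phi_i|\lesssim r^{-1}$. Let $v_i$ be the corresponding normals. We sum the identities \eqref{transport} and use the first property to get
\[
\int_{1<|\eta|\le\infty}\sum_i\phi_i^2\,\D[\Phi(v_i\cdot\omega)]\,d\gamma\to0\qquad\text{as }r\to0.
\]
By the other two properties and dominated convergence, the limit is also $\int_{1<|\eta|\le\infty}\chi^2\,d\gamma$. So this integral vanishes.

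\emph{Step 5: general $q$.} We now know that $\gamma$ is carried by $\{|\eta|\le1\}$. Hence \eqref{transport} is continuous with respect to the $C^1$ norm of $q$ on $B\times\{|\omega|\le1\}$. Expanding $\phi^2/(z-v\cdot\omega)$ in powers of $1/z$ gives the identity for $\phi^2(v\cdot\omega)^j$, $j\ge0$. As $v$ ranges over an open subset of the sphere, these powers span all polynomials in $\omega$. The squares $\phi^2$ span $C_c^\infty(B)$. The general case follows by density.
\end{proof}

\section{Trapping obstacles}

It remains to prove Theorem \ref{converse}. The idea is that a small time dependent perturbation can steer a wave along a trapped ray.

Let $\Omega'$ be smooth. An \emph{$h$-billiard} is a unit speed curve $y:[0,T]\to\overline{\E'}\cap B_{2R}$ which meets $\bdy'$ at finitely many interior times, is reflected transversally and specularly at these times, and satisfies $|\ddot y|\le h$ in between.

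\begin{lemma}\label{steer}
Suppose that there is an $h$-billiard of length $T\ge2$, with $h$ small. Then there is a smooth $P$, which satisfies \eqref{coeff} with $\e\lesssim h$ and equals $\Box$ outside a bounded time interval, and there is a forcing term supported in that interval, for which the forward solution obeys $\|u\|_{LE_0}\gtrsim T^{1/2}\|f\|_{LE_0^*}>0$.
\end{lemma}

\begin{proof}
We approximate each arc in $C^1$, keeping its endpoints and its tangents there. At the cost of a constant factor in $h$, we may then assume that the arcs are smooth and are straight near their ends. Let $\chi$ be a cutoff equal to $1$ near the origin, and put
\[
P=\p_t^2-\nabla_x\cdot\mathfrak c^2\nabla_x,\qquad
\mathfrak c=1-\chi\Bigl(\frac{x-y(t)}r\Bigr)\,\ddot y(t)\cdot(x-y(t)),
\]
where $\ddot y$ is taken to be zero at the reflections and outside $[0,T]$. For small $r$ we have $|\mathfrak c-1|+|\nabla\mathfrak c|\lesssim h$. On the curve $x=y(t)$ we have $\mathfrak c=1$, $\nabla_x\mathfrak c=-\ddot y$ and $\p_t\mathfrak c=0$. So $(y,\dot y)$ is a transversally reflected trajectory of the Hamiltonian $\mathfrak c|\xi|$.

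Along such a trajectory, the Gaussian beam construction \cite{Ral82} gives smooth functions $u_j$ on $[0,T]\times\overline{\E'}$ which vanish on the boundary, are supported in any prescribed neighborhood of the curve, and satisfy $\|\nabla u_j(0)\|_{L^2}=1$ and $\|Pu_j\|_{L^2}\to0$. We choose the neighborhood so that $|\p_t\mathfrak c|\le1/T$ there. The energy identity then gives $\|\nabla u_j(t)\|_{L^2}\approx1$ on $[0,T]$ for large $j$. Finally, multiply $u_j$ by a cutoff which vanishes near $t=0$ and equals $1$ for $t\ge1$. The resulting forcing term is $O(1)$ in $LE_0^*$.
\end{proof}

In the next two proofs, $x(t)$ is a bounded ray. It lies in the convex hull of $\bdy$, and so in $B_R$.

\begin{proof}[Proof of Theorem \ref{converse}(a)]
It suffices to find, for all small $h$, arbitrarily long $O(h)$-billiards outside $\Omega$. The perturbations from Lemma \ref{steer} can then be placed in disjoint time intervals to form a single operator.

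Near $\bdy$ we use normal coordinates $(x',\rho)$, where $\rho$ is the distance to $\Omega$. Along the ray $\dot x'$ is Lipschitz, and
\[
\ddot\rho=k+\kappa,\qquad\frac d{dt}\dot\rho^2=2k\dot\rho.
\]
Here $k(t)$ is a smooth function of $(x',\dot x',\rho)$, so it is Lipschitz in $t$. We keep $x'(t)$ and modify $\rho(t)$ on an interval $[0,T]$.

Let $J$ be the closed $h$-neighborhood of the set of times at which $\rho=\dot\rho=k=0$. On $J$ we have $|k|\lesssim h$, $|\dot\rho|\lesssim h^2$ and $\rho\lesssim h^3$. Let $I$ be the closure of one of the finitely many components of $[0,T]\setminus J$. Transversal contacts are isolated, and so are tangential contacts with $k>0$. Near a tangential contact with $k<0$ we have $\rho=0$, by Gronwall's inequality for $\dot\rho^2-2k\rho$. The contacts of this last kind form an open and closed subset of $I$. So there are two cases.

If $I$ contains finitely many contacts, we remove the tangential ones by adding small bump functions to $\rho$. Otherwise $\rho=0$ and $k<0$ on all of $I$. We then replace $\rho$ by a solution of $\ddot\rho=k(t)$ with elastic bounces at $0$, for which $\dot\rho^2-2k\rho$ is initially very small and positive. By Gronwall's inequality this quantity stays small and bounded away from zero. So the bounces are transversal and finite in number.

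Each component of $J$ has length at least $2h$. On it we choose a function $\tilde\rho$ with only simple zeros, which matches the adjacent values of $(\rho,\dot\rho)$ and satisfies $|\p_t^j\tilde\rho|\lesssim h^{3-j}$ for $j\le2$. We replace $\rho$ by $|\tilde\rho|$.

The new curve has finitely many reflections, all transversal and specular. Its speed is $1+O(h)$, and its acceleration between reflections is $O(h)$. After trimming its ends and parametrizing by arclength, we have an $O(h)$-billiard.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}(b)]
By Lemma \ref{steer}, it suffices to find arbitrarily long billiards of arbitrarily small curvature outside smooth obstacles arbitrarily close to $\Omega$.

We first inscribe a polygon in the ray. The support of $\kappa$ has gaps of length at most $2R$. Given $h>0$, we can choose $t_0<\dots<t_N$ in this support, with $t_N-t_0$ as large as we wish, so that each interval $(t_i,t_{i+1})$ either is a gap or has both length and $\kappa$-measure at most $h$. Let $x_i=x(t_i)$ and $m_i=(x_{i+1}-x_i)/(t_{i+1}-t_i)$. Then $m_i$ is within $h$ of $\dot x(t_i+)$ and of $\dot x(t_{i+1}-)$. Below, $o(1)$ refers to $h\to0$ and is uniform in $i$.

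On $[t_i,t_{i+1}]$, the chord minus the ray is the integral of $\nu\,d\kappa$ against a nonnegative Green's function. It is therefore a small nonnegative multiple of $\nu(x_i)+o(1)$, and the chord lies in $\overline\E$. Integrating $\ddot x$ against the hat function at $t_i$ gives
\[
m_i-m_{i-1}=c_i\bigl(\nu(x_i)+o(1)\bigr),\qquad c_i>0,\quad c_i\ge\kappa(\{t_i\}).
\]
With $\omega_i=m_i/|m_i|$, we have the orthogonal decomposition
\[
m_i-m_{i-1}=\frac{|m_i|+|m_{i-1}|}2(\omega_i-\omega_{i-1})
+\frac{|m_i|-|m_{i-1}|}2(\omega_i+\omega_{i-1}).
\]
The last term is $o(c_i)$. If $c_i\ge\sqrt h$, this is because it is $O(h)$. If $c_i<\sqrt h$, then $\omega_i+\omega_{i-1}$ has length $2+o(1)$ and normal component $o(1)$, so the projection of $m_i-m_{i-1}$ on it is again $o(c_i)$. Hence
\[
\nu_i:=\frac{\omega_i-\omega_{i-1}}{|\omega_i-\omega_{i-1}|}=\nu(x_i)+o(1).
\]

Let $y$ be this polygon, parametrized by arclength. Let $Y$ be the set of its interior vertices, and trim its ends so that they are not in $Y$. The polygon may visit a point of $Y$ several times, and we next separate these visits. For $z\in Y$ put $\ell_z(x)=\nabla\varphi(z)\cdot(x-z)$. If $r$ is small, each visit to $B(z,2r)$ consists of two segments ending at $z$, and these lie in $\{\ell_z\ge0\}$. Choose a smooth function $d(t)$ which, during each visit, is a constant vector tangent to $\bdy$ at $z$. Since $n\ge3$, we can arrange that the differences of these vectors for distinct visits are nonzero and are not parallel to any side. For small $s>0$, the curve $y_s=y+sd$ has small curvature between its vertices $x_i'$, passes through each vertex only once, and satisfies $\ell_z\ge0$ in $B(z,r)$.

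Finally we fit an obstacle to $y_s$. Let $0\le\chi\le1$ be supported in $B_1$ and equal $1$ on $B_{1/2}$. Take a smooth $\tilde\varphi>\varphi$ with $\|\tilde\varphi-\varphi\|_{C^1}\le r^2$, and take $s$ so small that $\tilde\varphi>0$ on $y_s$ and $s|d|<r/4$. The function
\[
\varphi_1=\tilde\varphi+\sum_{z\in Y}\chi\Bigl(\frac{x-z}r\Bigr)(\ell_z-\tilde\varphi)
\]
tends to $\varphi$ in $C^1$ as $r\to0$. It is nonnegative on $y_s$, and it equals $\nabla\varphi(x_i)\cdot(x-x_i')$ near $x_i'$. For $r'\ll s$, let
\[
\varphi'=\varphi_1+r'^2+\sum_i\chi\Bigl(\frac{x-x_i'}{r'}\Bigr)
\Bigl(|\nabla\varphi(x_i)|\,\nu_i\cdot(x-x_i')-\varphi_1-r'^2\Bigr).
\]
Then $\|\varphi'-\varphi_1\|_{C^1}\lesssim r'+\max_i|\nu_i-\nu(x_i)|$. The function $\varphi'$ is positive on $y_s$ except at the vertices, where it vanishes and its gradient has the direction $\nu_i$. So $y_s$, parametrized by arclength, is the required billiard outside $\Omega'=\{\varphi'<0\}$.
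\end{proof}

\end{document}
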